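\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm, headsep=0.7cm, footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\usepackage{xcolor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\rH}{\operatorname{H}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Hamiltonian monodromy of monotone tori and symmetric groups]{Hamiltonian monodromy of monotone Lagrangian tori \\ and symmetric groups}
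\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augustynowicz, Smith and Wornbard conjectured that if the Hamiltonian monodromy group of a monotone Lagrangian $n$-torus is finite, then it embeds in $\GL(n-1,\ZZ)$ or in a product of symmetric groups of total rank $n$. They verified this for $n \leq 6$ and for toric fibres. We prove the conjecture in every dimension for tori whose Maslov index $2$ disc counts are non-negative. If the monodromy of such a torus fixes no non-zero first homology class, we also determine its superpotential. With no hypothesis on the disc counts, we prove the conjecture whenever the composition factors of the group are cyclic or alternating.
\end{abstract}

\maketitle

Consider a Lagrangian $n$-torus $L$ in a symplectic manifold $(X,\omega)$, where $X$ is closed or convex at infinity. We take $L$ to be \emph{monotone}, so its Maslov class is a positive multiple of $[\omega]$ in $\rH^2(X,L;\RR)$. The Hamiltonian diffeomorphisms of $X$ that map $L$ to itself act on $M = \rH_1(L;\ZZ)$. Their image $G \subset \GL(M)$ is the \emph{homological Lagrangian monodromy group} of $L$, and we assume throughout that it is finite.

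Give $L$ its standard spin structure. For $m \in M$ let $a_m \in \ZZ$ be the signed count of holomorphic discs of Maslov index $2$ whose boundary lies in class $m$ and passes through a generic point of $L$. These numbers are the coefficients of the \emph{superpotential}
\[
W = \sum_{m \in M} a_m z^m \in \ZZ[M].
\]

We are concerned with the following conjecture of Augustynowicz--Smith--Wornbard \cite[Section 1.2]{ASW}.

\begin{conjecture}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is isomorphic to a subgroup of $\GL(n-1,\ZZ)$.
\item $G$ is isomorphic to a subgroup of $S_{n_1} \times \dots \times S_{n_k}$, for some $n_j \geq 2$ with $\sum_j (n_j-1) = n$.
\end{enumerate}
\end{conjecture}

If $G$ fixes a non-zero element of $M$ then it acts faithfully on an invariant sublattice of rank $n-1$, so (a) holds. The case of interest is therefore $M^G = 0$.

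\begin{theorem}
\label{thmA}
Suppose that $a_m \geq 0$ for all $m \neq 0$. Then the conjecture holds for $L$. More precisely, if $M^G = 0$ then there are integers $n_j \geq 2$ with $\sum_j (n_j-1) = n$, and a basis of $M$, such that
\[
W = a_0 + \sum_{j=1}^k \Big( z_{j,1} + \dots + z_{j,n_j-1} + \frac{1}{z_{j,1} \cdots z_{j,n_j-1}} \Big),
\]
and $G$ acts faithfully by permuting the monomials within each bracket.
\end{theorem}

Up to the constant term, this is the superpotential of the monotone toric fibre in $\CC\PP^{n_1-1} \times \dots \times \CC\PP^{n_k-1}$. The monodromy group of that fibre is the whole of $S_{n_1} \times \dots \times S_{n_k}$ \cite{ASW}, so the theorem is sharp. Our second result allows disc counts of either sign.

\begin{theorem}
\label{thmB}
With no hypothesis on $W$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M^G = 0$ then every Sylow subgroup of $G$ satisfies \textup{(b)}.
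\item The conjecture holds if every composition factor of $G$ is cyclic or alternating. In particular, it holds if $G$ is solvable.
\end{enumerate}
\end{theorem}

We do not prove the conjecture in full. The case left open is that in which $W$ has a negative non-constant coefficient and, at the same time, $G$ has a composition factor that is neither cyclic nor alternating.

\begin{example}
Suppose that $n \geq 2$ and that $G$ acts irreducibly on $\rH_1(L;\CC)$. Then $|G|$ divides $(n+1)!$. If the disc counts are also non-negative then, up to a constant, $L$ has the superpotential of the Clifford torus in $\CC\PP^n$.
\end{example}

\begin{remark}
The symplectomorphisms of $S^2 \times S^2$ that preserve the product of equators induce a dihedral group of order $8$. This satisfies neither (a) nor (b), so it matters that the diffeomorphisms are Hamiltonian. The formula in Theorem~\ref{thmA} needs the hypothesis $M^G = 0$, since the Clifford torus in $\CC^n$ has $W = z_1 + \dots + z_n$ and $G = S_n$.
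\end{remark}

The study of $G$ goes back to work of Chekanov \cite{Chekanov} and Yau \cite{Yau} on tori in $\CC^n$. Hu--Lalonde--Leclercq \cite{HLL} treated relatively exact Lagrangians, and Ono \cite{Ono} computed $G$ for the product of equators using Floer cohomology with local systems. The general monotone torus was taken up in \cite{ASW}. There the conjecture is suggested by computer experiments, and is verified for $n \leq 6$ and for toric fibres. We know of no other previous cases. Toric fibres have non-negative disc counts by Cho--Oh \cite{ChoOh}, as do non-toric examples such as the Gelfand--Cetlin tori in flag manifolds \cite{NNU}.

Our symplectic input is the invertibility of continuation elements, which Smith \cite{Smith} used to show that Hamiltonian isotopies cannot reverse the orientation of a relatively exact Lagrangian. In his argument the isotopy transports a grading, and invertibility forces the grading to return to itself. Here, as in \cite{Ono,ASW}, it transports a local system. We apply this over all finite algebras in all positive characteristics, and so determine the Jacobian ideal of $W$ over $\ZZ$. The main new observation is that the Hessian of $W$ then identifies $\rH^1(L;\ZZ)$ with the sublattice of $M$ spanned by the differences $gm-m$. Both theorems are deduced from this.

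\medskip

We use the following facts from \cite[Sections 2.1--2.2]{ASW}, which build on Biran--Cornea \cite{BC}. Every diffeomorphism of $L$ preserves the standard spin structure, and $W$ is $G$-invariant. For $\xi \in M^* = \rH^1(L;\ZZ)$ put
\[
\partial_\xi W = \sum_m a_m \xi(m) z^m,
\]
and let $J \subset \ZZ[M]$ be the ideal generated by these elements. Let $R$ be a non-zero finite-dimensional commutative algebra over a field. A local system $\rho : M \to R^\times$ is \emph{critical} if the induced map $\ZZ[M] \to R$ kills $J$. If $\rho_1$ and $\rho_2$ are local systems with $W(\rho_1) = W(\rho_2)$, then the $\ZZ/2$-graded Floer cohomology $\HF^*((L,\rho_1),(L,\rho_2))$ is defined, and
\begin{equation}
\label{eqFloer}
\HF^*((L,\rho_1),(L,\rho_2)) \cong \rH^*(L;R) \quad \text{if and only if} \quad \rho_1 = \rho_2 \text{ and this local system is critical.}
\end{equation}

For a $G$-module $Y$ write $[G,Y]$ for the span of the elements $gy-y$, and $Y_G = Y/[G,Y]$ for the coinvariants. Put $V = M \otimes \QQ$ and $\Lambda = [G,M]$. \emph{In the three lemmas below we assume that $M^G = 0$.} Then $\Lambda$ has finite index in $M$. Moreover, each $G$-orbit in $M$ lies in a single coset of $\Lambda$, and its elements sum to zero.

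\begin{lemma}
\label{lemJacobian}
The ideal $J$ equals the ideal $I$ generated by $\{z^\lambda - 1 : \lambda \in \Lambda\}$.
\end{lemma}

\begin{proof}
We have $\ZZ[M]/I = \ZZ[M/\Lambda]$. In this ring $a_m z^m$ is constant along each $G$-orbit, whilst $\xi(m)$ sums to zero over the orbit. So $\partial_\xi W$ maps to zero, and $J \subset I$.

For the converse, fix a prime $p$ and a non-zero finite quotient $R$ of $\ZZ[M]/(J,p)$. The tautological local system $\rho : M \to R^\times$ is critical. Given $g \in G$, choose a compactly supported Hamiltonian isotopy whose end-point preserves $L$ and induces $g$. It carries $(L,\rho)$ to $(L,\rho \circ g^{-1})$, with the same spin structure and possibly with shifted grading. Its continuation element is invertible, so multiplication by this element gives
\[
\HF^*((L,\rho),(L,\rho \circ g^{-1})) \cong \HF^*((L,\rho),(L,\rho)) \cong \rH^*(L;R).
\]
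The possible shift is harmless, because the even and odd parts of $\rH^*(L;R)$ are isomorphic. By \eqref{eqFloer} we get $\rho \circ g^{-1} = \rho$. This holds for all $g$, so $\rho$ is trivial on $\Lambda$ and $I$ maps to zero in $R$.

The quotients of $\ZZ[M]/(J,p)$ by powers of maximal ideals are finite, and by Krull's intersection theorem they separate its elements. Hence $I \subset J + p\ZZ[M]$. Since $J \subset I$ and $\ZZ[M]/I$ is torsion-free, this gives $I = J + pI$. Every maximal ideal of $\ZZ[M]$ contains some prime $p$, so Nakayama's lemma shows that $I/J = 0$.
\end{proof}

\begin{lemma}
\label{lemForm}
There is a non-degenerate, $G$-invariant, symmetric bilinear form on $V$ for which $\Lambda$ is the dual lattice of $M$, and such that
\begin{equation}
\label{eqStar}
x = \sum_m a_m (x,m) \, m \qquad \text{for all } x \in V.
\end{equation}
Moreover, $(x,x)$ is an even integer for all $x \in \Lambda$.
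\end{lemma}

\begin{proof}
Let $\sigma : \ZZ[M] \to M$ be the additive map sending $z^m$ to $m$. It satisfies $\sigma(ff') = f(1)\sigma(f') + f'(1)\sigma(f)$, where $f(1)$ denotes the sum of the coefficients of $f$. So if an ideal is generated by elements $f_i$ with $f_i(1) = 0$, then its image under $\sigma$ is the span of the $\sigma(f_i)$. Thus $\sigma(I) = \Lambda$, and $\sigma(J)$ is the image of the Hessian
\[
H : M^* \to M, \qquad H(\xi) = \sum_m a_m \xi(m) \, m.
\]
By Lemma~\ref{lemJacobian}, $H$ maps $M^*$ onto $\Lambda$. Both lattices have rank $n$, so $H : M^* \to \Lambda$ is an isomorphism.

Define $(x,y) = (H^{-1}x)(y)$. The map $H$ is symmetric and equivariant, so this form has all of the properties in the first sentence of the lemma. Finally, for $x \in \Lambda$ the numbers $(x,m)$ are integers, so
\[
(x,x) = \sum_m a_m (x,m)^2 \equiv \sum_m a_m (x,m) = 0 \pmod 2.
\]
The last equality holds because $\sum_m a_m m$ lies in $M^G$.
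\end{proof}

When the $a_m$ are non-negative, \eqref{eqStar} says that the disc boundaries form a weighted eutactic star. We now compare its trace with the fact that $\Lambda$ is even.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $M^G = 0$. Let $O_1, \dots, O_k$ be the $G$-orbits of non-zero classes $m$ with $a_m \neq 0$. Let $n_j \geq 2$ be the size of $O_j$, and let $c_j \geq 1$ be the value of $a_m$ on it.

By \eqref{eqStar} the $O_j$ together span $V$, and the form is positive definite. Distinct elements $m$ and $m'$ of $O_j$ differ by a non-zero element of the even lattice $\Lambda$, so $(m-m',m-m') \geq 2$. Since $O_j$ sums to zero, we obtain
\[
\sum_{m \in O_j} (m,m) = \frac{1}{2n_j} \sum_{m,m' \in O_j} (m-m',m-m') \geq n_j - 1.
\]
Taking the trace of \eqref{eqStar} then gives
\[
n = \sum_j c_j \sum_{m \in O_j} (m,m) \ \geq \ \sum_j c_j (n_j-1) \ \geq \ \sum_j (n_j-1) \ \geq \ \sum_j \dim \operatorname{span}(O_j) \ \geq \ n.
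\]
So equality holds throughout. This means that every $c_j$ is $1$, that $\sum_j (n_j-1) = n$, and that deleting one element from each $O_j$ leaves a basis of $V$.

It remains to see that this is a basis of $M$. Let $M' \subset M$ be the lattice it generates, which contains every $O_j$, and take $x$ in the dual lattice of $M'$. Then \eqref{eqStar} writes $x$ as an integer combination of elements of the $O_j$, whose coefficients sum to zero over each orbit. Hence $x \in \Lambda$. So $M'$ and $M$ have the same dual lattice, and $M' = M$. In this basis $W$ has the stated form, and $G$ embeds in the product of the symmetric groups on the $O_j$.
\end{proof}

For coefficients of mixed sign these inequalities break down. However, \eqref{eqStar} still factors the identity map of $\Lambda$ through a permutation module, and we exploit this one prime at a time.

Write $\ZZ_p$ for the $p$-adic integers. We use the Krull--Schmidt theorem for $\ZZ_p[G]$-lattices, and the fact that such a lattice is indecomposable if and only if its endomorphism ring is local \cite[\S 6]{CR}. A \emph{$p$-permutation lattice} is a direct summand of $\ZZ_p[O]$ for some finite $G$-set $O$. Each $p$-subgroup of $G$ permutes some basis of such a lattice \cite{Broue}. If the lattice is indecomposable then, by Krull--Schmidt, $O$ can be taken to be a single orbit, so the $G$-invariants have rank at most $1$.

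\begin{lemma}
\label{lemPerm}
For each prime $p$ there are indecomposable $p$-permutation lattices $Y_1, \dots, Y_k$, each with non-trivial $G$-action, such that
\[
\Lambda \otimes \ZZ_p \cong [G,Y_1] \oplus \dots \oplus [G,Y_k].
\]
\end{lemma}

\begin{proof}
Let $P \subset \ZZ[M]$ be the permutation module spanned by the monomials of $W$, and consider the equivariant map
\[
\iota : \Lambda \to P, \qquad \iota(x) = \sum_m a_m (x,m) z^m.
\]
The coefficients of $\iota(x)$ sum to zero over each orbit, so $\iota$ lands in $[G,P]$. The map $\sigma$ sends $[G,P]$ into $\Lambda$, and $\sigma \circ \iota$ is the identity by \eqref{eqStar}. Hence $\Lambda$ is a direct summand of $[G,P]$.

Decompose $P \otimes \ZZ_p$ into indecomposables $Y$. By Krull--Schmidt it suffices to show that each $[G,Y]$ is zero or indecomposable. The quotient $Y_G$ is a free $\ZZ_p$-module with trivial action, and $\operatorname{Ext}^1_{\ZZ_p[G]}(\ZZ_p,Y) = \rH^1(G;Y)$ vanishes by Shapiro's lemma. So every endomorphism of $[G,Y]$ extends to $Y$. Thus $\End_G([G,Y])$ is a quotient of the local ring $\End_G(Y)$, and is zero or local.
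\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(i)}]
Let $n_j = 1 + \rank [G,Y_j]$, so that $n_j \geq 2$ and $\sum_j (n_j-1) = n$. Since $Y_j^G$ has rank at most $1$, the rank of $Y_j$ is at most $n_j$. A Sylow $p$-subgroup of $G$ permutes a basis of each $Y_j$ and acts faithfully on their direct sum. It therefore embeds in $S_{n_1} \times \dots \times S_{n_k}$.
\end{proof}

In the situation of the example, $V \otimes \QQ_p$ is irreducible, so $k = 1$ for every $p$. This shows that $|G|$ divides $(n+1)!$. The other claim there is the case $k=1$ of Theorem~\ref{thmA}.

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(ii)}]
Suppose that (a) fails. Every rational representation of a finite group preserves a lattice, so
\begin{equation}
\label{eqMinimal}
\text{$G$ has no faithful rational representation of dimension less than $n$.}
\end{equation}
In particular $M^G = 0$, so the lemmas apply. Write $V$ as a direct sum of irreducible rational representations $V_i$, with kernels $K_i$. The $K_i$ have trivial intersection, so (b) will follow if we show for each $i$ that
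\begin{equation}
\label{eqGoal}
\text{$G/K_i$ acts faithfully on a set with at most $1 + \dim V_i$ elements.}
\end{equation}

Let $N_i = \bigcap_{j \neq i} K_j$, interpreted as $G$ if $V$ is irreducible. By \eqref{eqMinimal} this normal subgroup is non-trivial, and it acts faithfully on $V_i$. Suppose that $E$ is a non-trivial normal subgroup of $G$ contained in $N_i$. Then $V_i^E = 0$ by irreducibility, and $E$ acts trivially on the other summands. For $j \neq i$ we have $N_j \subset K_i$, and hence $V_j^{K_i} = 0$. So no non-zero vector of $V$ is fixed by both $E$ and $K_i$.

\smallskip
\emph{Step 1. Let $E$ be as above, let $p$ be any prime, and let $Y$ be one of the lattices of Lemma~\ref{lemPerm} on which $E$ acts non-trivially. Then $Y^E = Y^G$.}

The representation $Y \otimes \QQ_p$ is the sum of a trivial representation and a subrepresentation of $V \otimes \QQ_p$. So it suffices to show that $K_i$ acts trivially on $Y^E$. Note that $Y/Y^E$ embeds in $V_i \otimes \QQ_p$, so $K_i$ acts trivially on this quotient.

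Realise $Y$ as a summand of $\ZZ_p[O]$, with $O$ a single $G$-orbit. Since $E$ is normal, its orbits in $O$ all have the same size $e$. The natural map $Y^E \to Y_E$ is then $e$ times an isomorphism, because this is true for $\ZZ_p[O]$. If $p \nmid e$ then it follows that $Y^E$ is a proper direct summand of $Y$, so $Y^E = 0$ and we are done.

If $p \mid e$ then $Y_E/pY_E$ is a quotient of $Y/Y^E$. Hence $K_i$ acts trivially on $Y_E$ modulo $p$, and so acts on $Y_E$ through a $p$-group. But $Y_E$ is a $p$-permutation lattice, being a summand of $\ZZ_p[E \backslash O]$, so this $p$-group permutes a basis. A permutation matrix that is trivial modulo $p$ is trivial. Thus $K_i$ acts trivially on $Y_E \cong Y^E$, completing Step 1.

It follows that $Y \otimes \QQ_p$ is the sum of a non-zero subrepresentation of $V_i \otimes \QQ_p$ and a trivial representation of dimension at most $1$. The absolutely irreducible constituents of $V_i$ are Galois conjugate, so they all have kernel $K_i$. Hence $G/K_i$ acts faithfully on $Y$.

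\smallskip
\emph{Step 2. If $N_i$ contains an abelian minimal normal subgroup $E$ of $G$, then \eqref{eqGoal} holds.}

Here $E$ is a $p$-group for some prime $p$. Choose $Y$ as in Step 1 for this prime, and regard $E$ as a subgroup of $\bar G = G/K_i$. Any $p$-subgroup of $\bar G$ containing $E$ permutes a basis of $Y$. Since $Y^E$ has rank at most $1$, the group $E$ is transitive on this basis. Being abelian and faithful, it is simply transitive. In particular $Y \cong \ZZ_p[E]$ as an $E$-module, and $|E| \leq 1 + \dim V_i$.

Apply this to a Sylow $p$-subgroup of $\bar G$. The stabiliser of a basis vector is a complement to $E$ in that subgroup. Gasch\"utz's theorem \cite{Gaschutz} says that an abelian normal $p$-subgroup with a complement in a Sylow $p$-subgroup has a complement in the whole group. So $\bar G = E \rtimes D$ for some subgroup $D$.

We claim that $\bar G$ acts faithfully on $\bar G/D$, which has $|E|$ elements. The kernel of this action is a normal subgroup contained in $D$, so it centralises $E$. An element $c$ of the kernel therefore acts on $Y \cong \ZZ_p[E]$ as multiplication by a unit. This unit has augmentation $1$, because $c$ acts trivially on $Y^E = Y^G$. Such units form a pro-$p$ group, so $\langle E,c \rangle$ is an abelian $p$-group. It permutes a basis of $Y$ faithfully and transitively, so it has order $|E|$. Hence $c \in E \cap D = \{1\}$, as claimed.

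\smallskip
\emph{Step 3. If $N_i$ contains no abelian minimal normal subgroup of $G$, then \eqref{eqGoal} holds.}

Let $E$ be the product of all minimal normal subgroups of $G$ contained in $N_i$. By the hypothesis on composition factors, $E = T_1 \times \dots \times T_r$, where each $T_s$ is an alternating group of degree at least $5$. Conjugation by $G$ permutes these factors. Let $\Omega_s$ be the set on which $T_s$ naturally acts, with one exception: if $T_s \cong A_6$ and its normaliser induces an automorphism not coming from $S_6$, take $\Omega_s = \PP^1(\FF_9)$. Since $\operatorname{Aut}(A_6) = \mathrm{P\Gamma L}(2,9)$, in every case the action on $\Omega_s$ extends to the normaliser $N_G(T_s)$, with kernel the centraliser $C_G(T_s)$. Put $d_s = |\Omega_s| - 1$. This is the dimension of the \emph{reduced permutation representation} $\QQ[\Omega_s]/\QQ$.

Induce this representation from $N_G(T_s)$ to $G$, for one $T_s$ in each conjugacy class, and take the direct sum. The result has dimension $\sum_s d_s$, and every $T_s$ acts on it non-trivially. Its kernel therefore meets $N_i$ trivially, so using it in place of $V_i$ gives another faithful representation of $G$. By \eqref{eqMinimal},
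\begin{equation}
\label{eqUpper}
\dim V_i \leq d_1 + \dots + d_r.
\end{equation}

Now recall the degrees of the non-trivial irreducible complex characters of $A_l$ \cite[Section 2.5]{JK}. For $l \geq 7$ the smallest is $l-1$, attained only by the reduced permutation character. For $l=5$ they are $3,3,4,5$, and the two characters of degree $3$ are Galois conjugate. For $l=6$ they are $5,5,8,8,9,10$. Here the two of degree $8$ are Galois conjugate, and the one of degree $9$ comes from $\PP^1(\FF_9)$. The two of degree $5$ come from the two actions on six points, and are exchanged by automorphisms outside $S_6$.

Let $U_s \subset V_i$ be the subspace fixed by all factors of $E$ other than $T_s$. It is a rational representation of $N_G(T_s)$ with no $T_s$-invariants. By the list of degrees, if $U_s \neq 0$ then $\dim U_s \geq d_s$, with equality only if $T_s$ acts by its reduced permutation representation. (When $|\Omega_s| = 6$ we choose the six-point action accordingly.) The list also shows that a tensor product of non-trivial irreducible representations of two or more of the $T_s$ has dimension strictly greater than the sum of the corresponding $d_s$. Since every $T_s$ acts non-trivially on $V_i$, the bound \eqref{eqUpper} forces
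\[
V_i = U_1 \oplus \dots \oplus U_r,
\]
with each $U_s$ the reduced permutation representation of $T_s$. These are absolutely irreducible and pairwise non-isomorphic as representations of $E$. As $V_i$ is irreducible, $G$ permutes them transitively. It follows that $V_i$ is absolutely irreducible and that the $\Omega_s$ all have the same size.

Let $\chi$ be the character of $V_i$. For any prime $p$, Step 1 now provides a $p$-permutation lattice with character $\chi$ or $\chi + 1$. An element of $p$-power order permutes a basis of this lattice, so has non-negative trace on it. We conclude that
\begin{equation}
\label{eqTrace}
\chi(g) \geq -1 \quad \text{for all $g \in G$ of prime power order.}
\end{equation}

Choose a prime $p$ dividing $|\Omega_s|$, taking it to be odd if possible. Then each $T_s$ contains an element $g_s$ of order $p$ with no fixed points on $\Omega_s$. We have $\chi(g_1 \cdots g_r) = -r$, so $r = 1$ by \eqref{eqTrace}. By Schur's lemma, $C_G(E)$ acts on $V_i$ by the scalars $\pm 1$. If $-1$ occurred then some element of $2$-power order would have trace $-d_1 < -1$, contradicting \eqref{eqTrace}. Hence $C_G(E) \subset K_i$. The reverse inclusion holds because $K_i$ and $E$ are normal subgroups with trivial intersection. So $G/K_i = G/C_G(E)$ acts faithfully on $\Omega_1$, which has $1 + \dim V_i$ elements. This completes Step 3, and with it the proof.
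\end{proof}

\end{document}
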